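\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Dom}{\mathcal{O}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\h}{{\rm H}}
\newcommand{\nh}{\nabla_{\h}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
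\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\sfn}{\mathsf{n}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfz}{\mathsf{z}}
\allowdisplaybreaks

\begin{document}

\title[Primitive equations with vertically varying noise]{The stochastic primitive equations with vertically varying\\ transport noise and turbulent pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Primitive equations, transport noise, turbulent pressure, global well-posedness, tail estimates}
\subjclass[2020]{Primary 35Q86; Secondary 35R60, 60H15}

\begin{abstract}
We prove global well-posedness in $H^1$ for the primitive equations with transport noise and non-isothermal turbulent pressure, allowing every noise coefficient to depend on the vertical variable. The existing global theory excludes this dependence for the horizontal transport of the velocity. For It\^o noise the only size restriction is stochastic parabolicity, and for Stratonovich noise there is none. We also bound the strong norm by a single exponential of the energy. The known tail bound $1/\log\log\log\lambda$ thereby becomes $1/\log\lambda$ in general, any power of $1/\log\lambda$ for noise tangent to the boundary, and algebraic for incompressible tangent noise and bounded data. The main tool is an estimate for the horizontal gradient of the solution in a space of negative vertical regularity.
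\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the stochastic primitive equations with a noise that varies with depth. The primitive equations are the hydrostatic model for large-scale motions of the ocean and the atmosphere, and transport noise represents the action of unresolved scales. We work with the version introduced by Agresti, Hieber, Hussein and Saal \cite{AHHS25}, in which the turbulent pressure depends on the temperature. On $\Dom=\T^2\times I$, where $I=(-h,0)$, it reads
\begin{equation}\label{eq:PE}
\begin{aligned}
\dd v&=[\Delta v-\nh P-(u\cdot\nabla)v+F_v]\,\dd t+\sum_{n\ge1}[(\phi_n\cdot\nabla)v-\nh\widetilde P_n+G_{v,n}]\,\dd\beta^n_t,\\
\dd\theta&=[\Delta\theta-(u\cdot\nabla)\theta+F_\theta]\,\dd t+\sum_{n\ge1}[(\psi_n\cdot\nabla)\theta+G_{\theta,n}]\,\dd\beta^n_t,\\
&\partial_3P+\kappa\theta=0,\qquad \partial_3\widetilde P_n+\sigma_n\theta=0,\qquad \dv u=0 .
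\end{aligned}
\end{equation}
Here $u=(v,w)\in\R^2\times\R$ is the velocity, $\theta$ is the temperature, $P$ and $\widetilde P_n$ are the pressures, and the $\beta^n$ are independent Brownian motions. For a fixed $\alpha\in\R$, the boundary conditions are
\begin{equation}\label{eq:BC}
\partial_3v=0,\ \ w=0\ \text{ on }\partial\Dom,\qquad \partial_3\theta(\cdot,-h)=\partial_3\theta(\cdot,0)+\alpha\theta(\cdot,0)=0 .
\end{equation}
We write $U=(v,\theta)$ and
\[
\NN_T=\sup_{t\le T}\|U(t)\|_{H^1}^2+\int_0^T\|U\|_{H^2}^2\,\dd t .
\]

The main result of \cite{AHHS25} gives global solutions provided that $\phi^1_n,\phi^2_n,\psi^1_n,\psi^2_n$ and $\sigma_n$ are \emph{independent of $x_3$}, together with the bound $\P(\NN_T\ge\lambda)\lesssim1/\log\log\log\lambda$. Whether the independence can be dispensed with is left open there, see the comments after \cite[Assumption 3.5]{AHHS25}. We show that it can, and we improve the bound. The following is a special case of Theorems \ref{t:global} and \ref{t:cont}.

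\begin{theorem}[Simplified version]\label{t:intro}
Let $\kappa$ be constant, let $F_v$ be the Coriolis force, and let $F_\theta=G_{v,n}=G_{\theta,n}=0$. Let $\phi,\psi\in W^{1,\infty}(\Dom;\ell^2)^3$ and $\sigma\in W^{2,\infty}(\Dom;\ell^2)$. Assume that, for some $\nu<2$,
\begin{equation}\label{eq:parab}
\sum_{n\ge1}(\phi_n\cdot\xi)^2\le\nu|\xi|^2\quad\text{and}\quad\sum_{n\ge1}(\psi_n\cdot\xi)^2\le\nu|\xi|^2\qquad\text{for all }\xi\in\R^3 .
\end{equation}
Then for each $(v_0,\theta_0)\in H^1$ with $\dv_\h\int_Iv_0\,\dd x_3=0$, the problem \eqref{eq:PE}--\eqref{eq:BC} has a unique global strong solution. It depends continuously on the data, and for every $T<\infty$:
\begin{enumerate}[{\rm(1)}]
\item $\E\log(1+\NN_T)<\infty$.
\item If all $\phi_n,\psi_n$ are tangent to $\partial\Dom$, then $\E\log^p(1+\NN_T)<\infty$ for all $p<\infty$.
\item If they are also divergence free, then $\E\,\NN_T^{\vartheta}<\infty$ for some $\vartheta>0$.
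\end{enumerate}
\end{theorem}

The general theorem contains \cite[Theorems 3.6 and 3.7]{AHHS25}. For Stratonovich noise, condition \eqref{eq:parab} is not needed (Theorem \ref{t:strat}).

\subsection{Novelties and the main difficulty}
The known proofs of global existence rest on an $L^4$- or $L^6$-estimate for the velocity. With transport noise, the It\^o formula adds to such an estimate a term like
\begin{equation}\label{eq:bad}
\sum_{n\ge1}\int_\Dom|v|^2|q_n|^2\,\dd x,\qquad q_n=\nh\Delta_\h^{-1}\dv_\h\overline{(\phi_n\cdot\nabla)v},
\end{equation}
where the bar is the vertical average. This term has the same order as the dissipation $\int|v|^2|\nabla v|^2$, but it is nonlocal in all variables. If $\phi_n^1,\phi_n^2$ do not depend on $x_3$, then $q_n$ involves only $\nh\overline v$ and $\partial_3v$, and $\overline v$ solves a two-dimensional equation with a good $H^1$-theory. Otherwise the noise couples $\overline v$ to the horizontal gradients of all other vertical modes, and the $H^1$-estimate for $\overline v$ does not close.

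We replace $\|\nh\overline v\|_{L^2}$ by the norm of $\nh U$ in $L^2(\T^2;H^1(I)^*)$. This norm sees every vertical mode, and it has three useful properties. It controls $q_n$. The noise remains parabolic in it, after a suitable renorming of $H^1(I)$. Finally, it turns the worst nonlinearity $\partial_3(wU)$ into $wU$, and $w$ is itself a vertical primitive of $\dv_\h v$. The resulting differential inequality is linear, with a coefficient controlled by the energy. The same norm then bounds $\NN_T$ polynomially, so that only one exponential is lost.

\subsection{Comments on the literature}
Global strong solutions of the deterministic problem were obtained by Cao and Titi \cite{CT07} and by Kobelkov \cite{Ko06}. Multiplicative noise without gradient terms is treated in \cite{DGTZ12}, and logarithmic moment bounds for such noise appear in \cite{GKVZ14}. Small transport noise of a special structure is considered in \cite{BS21}. The smallness was removed in \cite{AHHS24} for $\sigma=0$, and in \cite{AHHS25} for general $\sigma$. Agresti \cite{A23} lowered the regularity of the noise to H\"older exponents above $\frac12$. The last three papers all assume that $\phi^1_n,\phi^2_n$ are independent of $x_3$. Debussche, M\'emin and Moneyron \cite{DMM24} make the analogous assumption for a related model, and they single out a large depth-dependent component of the noise as a serious obstacle. We know of no earlier global result that covers such a component.

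For $\sigma=0$ and $x_3$-independent noise, a tail bound $1/\log\log\lambda$ is known, see \cite[Remark 3.10]{AHHS25}. In the deterministic case, Kashiwabara \cite{Ka26} recently proved a single exponential $H^1$-bound for data with $\partial_3v_0\in L^3$. For finite-rank additive noise, Lin, Liu and Lu \cite{LLL26} construct a Lyapunov function containing a small power of the $H^1$-norm, on data with $v_0\in L^8$ and $\partial_3v_0\in L^4$. Both works use $L^r$-estimates for $\partial_3v$ with $r>2$, which we do not need.

\subsection{Strategy and overview}
The local theory is that of \cite{AHHS25,AV24}. Three further ideas are borrowed. The control of $\partial_3v$ by the $L^4$-dissipation is due to Hieber and Kashiwabara \cite{HK16}. The treatment of the deterministic pressure in an $L^4$-estimate for the full velocity goes back to Cao, Li and Titi \cite{CLT16}, and we follow its presentation in \cite{Ka26}. Mixed quartic terms such as $|v|^2\theta^2$ were introduced for this system in \cite{AHHS25}, where vertical primitives of $\theta$ also enter quartic functionals.

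Section \ref{s:results} states the results, and Section \ref{s:proofs} reduces them to Proposition \ref{p:apriori}. That proposition is proved in Sections \ref{s:basic}--\ref{s:final}, the core being Section \ref{s:main}. Section \ref{s:strat} treats Stratonovich noise.

\subsection{Notation}
We write $x=(x_\h,x_3)$, $\phi_{n,\h}=(\phi_n^1,\phi_n^2)$, and
\[
\overline f=\frac1h\int_If\,\dd x_3,\qquad Jf(x_\h,x_3)=\int_{-h}^{x_3}f(x_\h,y)\,\dd y .
\]
The $L^r$-norm is $\|\cdot\|_r$, taken over $\Dom$, or over $\T^2$ for functions of $x_\h$ alone. The $L^2$-product is $(\cdot,\cdot)$, and $L^r_\h L^s_3=L^r(\T^2;L^s(I))$. A sequence such as $\phi=(\phi_n)_{n\ge1}$ is regarded as an $\ell^2$-valued function, and its norms are understood accordingly. Constants $c,C>0$ and those implied by $\lesssim$ depend only on $h$, $\alpha$ and the parameters in the assumptions, unless a subscript indicates otherwise.

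We often use the following inequalities, valid for Hilbert space valued functions and every $\eps>0$:
\begin{equation}\label{eq:ehrling}
\begin{aligned}
\|\varphi\|_r&\le\eps\|\nabla\varphi\|_2+C_{\eps,r}\|\varphi\|_2&&(r<6\text{ on }\Dom,\ \ r<\infty\text{ on }\T^2),\\
\|\varphi(\cdot,0)\|_2\le\|\varphi\|_{L^2_\h L^\infty_3}&\le\eps\|\partial_3\varphi\|_2+C_\eps\|\varphi\|_2 .
\end{aligned}
\end{equation}
We also use Ladyzhenskaya's inequality $\|\varphi\|_4^2\lesssim\|\varphi\|_2\|\varphi\|_{H^1}$ on $\T^2$.

\section{Local and global well-posedness}\label{s:results}

\subsection{Hydrostatic projection and reformulation}
Let $\q f=\nh\Delta_\h^{-1}\dv_\h\overline f$ and $\p f=f-\q f$. By the Calder\'on--Zygmund theorem, also for $\ell^2$-valued $f$,
\begin{equation}\label{eq:CZ}
\|\q f\|_r\lesssim_r\|\overline f\|_r,\qquad1<r<\infty .
\end{equation}
The projection $\p$ is orthogonal in $L^2$, it commutes with $\nh$, and $\partial_3\p f=\partial_3f$. Hence it is also orthogonal for the form $(\nabla\cdot,\nabla\cdot)$. Put
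\[
H=\{(v,\theta)\in H^1(\Dom;\R^3):\dv_\h\overline v=0\},
\]
and let $V$ consist of those $U\in H\cap H^2$ that satisfy the conditions on $v$ and $\theta$ in \eqref{eq:BC}. For $U\in V$ set $w=-J\dv_\h v$, $u=(v,w)$, and
\[
\Pi=\kappa\theta+\pi\cdot\nabla\theta,\qquad\Psi=J\Pi,\qquad S_n\theta=\nh J(\sigma_n\theta),\qquad q_n=\q[\phi_n\cdot\nabla v+S_n\theta].
\]
For $2\times2$ matrices $\gamma_n$ we abbreviate $\gamma q=\sum_n\gamma_n^\top q_n$. We study
\begin{equation}\label{eq:SEE}
\dd U=[AU-\mathcal B(U)+f(U)]\,\dd t+\sum_{n\ge1}[B_nU+g_n(U)]\,\dd\beta^n_t,\qquad U(0)=U_0,
\end{equation}
where
\begin{align*}
AU&=(\Delta v+\p[\nh\Psi+\gamma q],\ \Delta\theta),&\mathcal B(U)&=(\p[u\cdot\nabla v],\ u\cdot\nabla\theta),\\
B_nU&=(b_{v,n},b_{\theta,n})=(\p[\phi_n\cdot\nabla v+S_n\theta],\ \psi_n\cdot\nabla\theta),&g_n(U)&=(\p G_{v,n},\ G_{\theta,n}),\\
f(U)&=(f_v,f_\theta)=(\p[F_v+\gamma\q G_v],\ F_\theta).
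\end{align*}
This is the general system of \cite[Section 3]{AHHS25} with the pressures eliminated. Problem \eqref{eq:PE}--\eqref{eq:BC} is the case $\pi=0$, $\gamma=0$.

\subsection{Main assumptions and definitions}
The first assumption is \cite[Assumption 3.1]{AHHS25}.

\begin{assumption}\label{a:local}
All coefficients are progressively measurable in $(t,\omega)$ and Borel in the other variables. There are $M,\delta>0$ and $\nu\in(0,2)$ such that, a.s.\ for all $t$:
\begin{enumerate}[{\rm(1)}]
\item The parabolicity condition \eqref{eq:parab} holds on $\Dom$.
\item $\|\phi\|_{H^{1,3+\delta}}+\|\psi\|_{H^{1,3+\delta}}+\|\gamma\|_{3+\delta}\le M$.
\item $\|a\|_{L^\infty_\h L^2_3}+\|\nh a\|_{L^{2+\delta}_\h L^2_3}\le M$ for $a\in\{\kappa,\pi\}$.
\item $\|\sigma\|_\infty+\|\nh\sigma\|_{L^{2+\delta}_\h L^2_3}+\|\nh^2\sigma\|_{L^{2+\delta}_\h L^2_3}\le M$.
\item $F=(F_v,F_\theta)(t,x,U,\nabla U)$ is $M$-Lipschitz in $(U,\nabla U)$. The $\ell^2$-valued map $G=(G_v,G_\theta)(t,x,U)$ and its derivatives $\nabla_xG$, $\nabla_UG$ are $M$-Lipschitz in $U$. The function $\Xi(t)=\|F(t,\cdot,0,0)\|_2+\|G(t,\cdot,0)\|_{H^1}$ belongs to $L^2_{\rm loc}([0,\infty))$.
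\end{enumerate}
\end{assumption}

We read the condition on $\nabla_UG$ in \cite{AHHS25} as a Lipschitz condition. It plays no role in the a priori estimates, which use only the following consequences of (2) and (5):
\begin{equation}\label{eq:growth}
\|f(U)\|_2+\|g(U)\|_{H^1}\lesssim\Xi+\|U\|_{H^1},\qquad\|g(U)\|_2\lesssim\Xi+\|U\|_2 .
\end{equation}

A \emph{local strong solution} is a progressively measurable process $U$, defined up to a stopping time $\tau$, with paths in $C([0,\tau);H)\cap L^2_{\rm loc}([0,\tau);V)$, which satisfies \eqref{eq:SEE} in integrated form up to each member of a sequence of stopping times increasing to $\tau$. It is \emph{maximal} if it extends every other local strong solution, and \emph{global} if $\tau=\infty$ a.s. Initial data are always $\mathscr F_0$-measurable and $H$-valued.

\begin{theorem}[{\cite[Theorem 3.4]{AHHS25}}]\label{t:local}
Under Assumption \ref{a:local}, equation \eqref{eq:SEE} has a unique maximal strong solution $(U,\tau)$, and $\tau>0$ a.s. For every $T<\infty$,
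\[
\P\Big(\tau<T,\ \sup_{t<\tau}\|U(t)\|^2_{H^1}+\int_0^\tau\|U\|^2_{H^2}\,\dd t<\infty\Big)=0 .
\]
\end{theorem}

For global existence, \cite[Assumption 3.5]{AHHS25} requires $a=\overline a$ for each $a\in\{\phi_\h,\psi_\h,\sigma,\pi_\h,\gamma\}$. We require nothing of $\gamma$, and only a bound on $a-\overline a$ for the other coefficients.

\begin{assumption}\label{a:global}
A.s.\ for all $t$, one has $\|\nabla(a-\overline a)\|_{L^\infty_\h L^2_3}\le M$ for $a\in\{\phi_\h,\psi_\h,\sigma,\pi_\h\}$.
\end{assumption}

There is no restriction on the size of $M$. Lipschitz coefficients are admissible. If the covariance $\sum_n\phi_n(x)\otimes\phi_n(y)$ is invariant under horizontal translations, then $\|\nabla(\phi-\overline\phi)\|_{L^2(I)}$ does not depend on $x_\h$. In that case the condition on $\phi$ already follows from Assumption \ref{a:local}, and likewise for $\psi$ and $\sigma$.

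\subsection{Main results}
We call the noise \emph{tangent} if $\phi^3_n=\psi^3_n=0$ on $\partial\Dom$ for all $n$. Set
\[
\EE_T=\sup_{t\le T}\|U(t)\|_2^2+\int_0^T\|U\|_{H^1}^2\,\dd t,\qquad\sfa=1+\Xi^2+\|U\|_{H^1}^2 .
\]

\begin{theorem}[Global existence and estimates]\label{t:global}
Let Assumptions \ref{a:local} and \ref{a:global} hold. Then \eqref{eq:SEE} has a unique global strong solution for every $U_0$. Moreover, the following hold for all $T<\infty$.
\begin{enumerate}[{\rm(1)}]
\item There is a random variable $\zeta\ge1$ with $\P(\zeta>\lambda)\le3/\lambda$ for all $\lambda>0$, such that a.s.
\begin{equation}\label{eq:single}
\NN_T\le\big[\zeta(2+\|U_0\|_{H^1})\big]^C\exp\Big(C\int_0^T\sfa\,\dd t\Big).
\end{equation}
\item For $p=1$, and for every $p\in[1,\infty)$ if the noise is tangent,
\begin{align}
\E\,\EE_T^p&\le C_{p,T}\big(1+\E\|U_0\|_2^{2p}+\E\|\Xi\|_{L^2(0,T)}^{2p}\big),\label{eq:Emom}\\
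\E\log^p(1+\NN_T)&\le C_{p,T}\big(1+\E\|U_0\|_{H^1}^{2p}+\E\|\Xi\|_{L^2(0,T)}^{2p}\big).\label{eq:Nmom}
\end{align}
\item Suppose that the noise is tangent, $\dv\phi_n=\dv\psi_n=0$, $G=0$, $F_\theta=0$, and $\|U_0\|_{H^1}+\|\Xi\|_{L^2(0,T)}\le L$ a.s. Then there is $\vartheta=\vartheta_{L,T}>0$ such that $\P(\NN_T\ge\lambda)\le C_{L,T}\lambda^{-\vartheta}$ for all $\lambda\geq1$.
\end{enumerate}
\end{theorem}

By Chebyshev's inequality, \eqref{eq:Nmom} gives $\P(\NN_T\ge\lambda)\lesssim(\log\lambda)^{-p}$.

\begin{theorem}[Continuous dependence]\label{t:cont}
Let Assumptions \ref{a:local} and \ref{a:global} hold. If $U_0^k\to U_0$ in $H$ in probability, then the corresponding solutions converge in probability in $C([0,T];H)\cap L^2(0,T;V)$ for every $T<\infty$.
\end{theorem}

\begin{remark}[The deterministic case]
Without noise, forcing and temperature, one can take $\zeta=1$. Then \eqref{eq:single} bounds $\NN_T$ by a polynomial in $\|v_0\|_{H^1}$ times $\exp(C_T(1+\|v_0\|_2^2))$. This is the bound of \cite{Ka26} without the condition $\partial_3v_0\in L^3$. The result of \cite{Ka26} is, however, uniform in $T$, and it also covers a no-slip bottom.
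\end{remark}

\begin{remark}[Limitations]
We do not know whether Assumption \ref{a:local} alone implies global existence. Nor do we treat the H\"older continuous noise of \cite{A23}.
\end{remark}

\section{Proof of Theorems \ref{t:global} and \ref{t:cont}}\label{s:proofs}

\subsection{Preliminaries}
For a functional $\mathcal F$ on $H$, we denote by $\LL\mathcal F$ the drift of $\mathcal F(U)$:
\[
\LL\mathcal F=\mathcal F'(U)[AU-\mathcal B(U)+f]+\tfrac12\sum_n\mathcal F''(U)(B_nU+g_n,B_nU+g_n).
\]
All our functionals are continuous polynomials on $H$. For $U\in V$ the derivative $\mathcal F'(U)$ is represented by an element of $L^2$. This element depends on $U$ either linearly and boundedly in the norm of $V$, or continuously in the norm of $H$. The It\^o formula is therefore justified as usual: apply it in $H$ to $k(k-\Delta)^{-1}U$, with the boundary conditions \eqref{eq:BC}, and let $k\to\infty$.

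The following form of the stochastic Gronwall lemma is standard.

\begin{lemma}\label{l:gronwall}
Let $X\ge0$ be a continuous It\^o process on $[0,\tau)$ with drift at most $aX-D$, where $a,D\ge0$ are progressively measurable and locally integrable on $[0,\tau)$. Then there is $\zeta\ge1$ with $\P(\zeta>\lambda)\le1/\lambda$ such that
\[
\sup_{s\le t}X_s+\int_0^tD\,\dd s\le2\zeta X_0\exp\Big(\int_0^ta\,\dd s\Big)\qquad\text{for all }t<\tau .
\]
\end{lemma}

\begin{proof}
Let $\MM$ be the local martingale part of $X$, and let $e_t=\exp(-\int_0^ta)$. Then
\[
e_tX_t+\int_0^te_sD_s\,\dd s\le X_0+\int_0^te_s\,\dd\MM_s=:\widehat X_t .
\]
So $\widehat X$ is a nonnegative local martingale, and it vanishes on $\{X_0=0\}$. Take $\zeta=1\vee\sup_t\widehat X_t/X_0$, with $0/0=0$, and use the maximal inequality for nonnegative supermartingales.
\end{proof}

Next we bound the linear terms. If $a\in L^\infty_\h L^2_3$ and $\nh a\in L^{2+\delta}_\h L^2_3$, then H\"older's inequality and the embedding $H^1\subset L^r_\h L^2_3$, $r<\infty$, give
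\begin{equation}\label{eq:prod}
\|\nh(a\varphi)\|_{L^2_\h L^1_3}\lesssim\|\varphi\|_{H^1}.
\end{equation}
This applies to $a=\kappa,\pi,\phi,\psi,\sigma$ and $\nh\sigma$. For the last one, note that $\nh\sigma\in L^\infty_\h L^2_3$ by Sobolev embedding on $\T^2$. Together with \eqref{eq:ehrling} and the boundedness of $\phi,\psi,\sigma$, we obtain
\begin{equation}\label{eq:lin}
\begin{aligned}
\|\Psi\|_2+\|S\theta\|_2+\|\partial_3S\theta\|_2&\lesssim\|\theta\|_{H^1},&\|q\|_2&\lesssim\|U\|_{H^1},\\
\|\nh\Psi\|_2+\|S\theta\|_{H^1}&\lesssim\|\theta\|_{H^2},&\|q\|_{H^1}&\lesssim\|U\|_{H^2}.
\end{aligned}
\end{equation}
For $U\in V$, integration by parts yields
\begin{equation}\label{eq:mixed}
(\partial_3^2U,\Delta_\h U)=\|\nh\partial_3U\|_2^2+\alpha\|\nh\theta(\cdot,0)\|_2^2 .
\end{equation}
By \eqref{eq:ehrling} we can fix $k_0$ such that
\[
Z_\theta(\varphi):=\|\partial_3\varphi\|_2^2+\alpha\|\varphi(\cdot,0)\|_2^2+k_0\|\varphi\|_2^2\ge\tfrac12\|\partial_3\varphi\|_2^2+\|\varphi\|_2^2 .
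\]
Under \eqref{eq:BC} we have $Z_\theta'(\theta)\varphi=2(k_0\theta-\partial_3^2\theta,\varphi)$.

\begin{lemma}[Coercivity]\label{l:coercive}
There is a quadratic form $N$ on $H$, equivalent to $\|\cdot\|^2_{H^1}$, such that for all $U\in V$, $f\in L^2$ and $g\in\ell^2(H)$,
\[
N'(U)[AU+f]+\sum_nN(B_nU+g_n)\le-c\|U\|_{H^2}^2+C\big(\|U\|_{H^1}^2+\|f\|_2^2+\|g\|_{H^1}^2\big).
\]
\end{lemma}

\begin{proof}
Let $N_v=\|v\|_{H^1}^2$ and $N_\theta=\|\nh\theta\|_2^2+Z_\theta(\theta)$. Their derivatives are represented by $2(v-\Delta v)$ and $2(k_0\theta-\Delta\theta)$. By \eqref{eq:parab} and \eqref{eq:ehrling},
\[
\|\nabla(\psi\cdot\nabla\theta)\|_2^2\le(\nu+\eps)\|\nabla^2\theta\|_2^2+C_\eps\|\theta\|_{H^1}^2,
\]
and the same holds for $\phi\cdot\nabla v$. By \eqref{eq:mixed} and \eqref{eq:ehrling}, $\|\Delta\theta\|_2^2\ge(1-\eps)\|\nabla^2\theta\|_2^2-C_\eps\|\theta\|_{H^1}^2$, while $\|\Delta v\|_2=\|\nabla^2v\|_2$. Also,
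\[
\|\gamma q\|_2\lesssim\|q\|_6\le\eps\|U\|_{H^2}+C_\eps\|U\|_{H^1},
\]
because $q$ is a function on $\T^2$. Since $\nu<2$, the contribution of $N_\theta$ is at most $-c\|\theta\|_{H^2}^2$ plus the allowed terms. By \eqref{eq:lin}, that of $N_v$ is at most $-c\|v\|_{H^2}^2+C\|\theta\|_{H^2}^2$ plus the allowed terms. Take $N=N_v+KN_\theta$ with $K$ large.
\end{proof}

\subsection{Proof of Theorem \ref{t:global}}
In the next statement, all suprema and integrals involving $U$ are taken over $[0,\tau\wedge T)$.

\begin{proposition}[Estimates for maximal solutions]\label{p:apriori}
Let Assumptions \ref{a:local} and \ref{a:global} hold, and let $(U,\tau)$ be the maximal solution. There is $\zeta\ge1$ with $\P(\zeta>\lambda)\le3/\lambda$ such that the following hold.
\begin{enumerate}[{\rm(a)}]
\item $\EE_T\le C\zeta(1+\|U_0\|_2^2)\exp\big(C\int_0^T(1+\Xi^2)\,\dd t\big)$ a.s.
\item Estimate \eqref{eq:Emom} holds for the values of $p$ stated there.
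\item Under the hypotheses of Theorem \ref{t:global}{\rm(3)}, $\P(\int_0^{\tau\wedge T}\sfa\,\dd t>r)\le C_{L,T}e^{-r/C_{L,T}}$ for all $r>0$.
\item Estimate \eqref{eq:single} holds.
\end{enumerate}
\end{proposition}

Parts (a)--(c) are proved in Section \ref{s:basic}, and part (d) in Section \ref{s:final}.

\begin{proof}[Proof of Theorem \ref{t:global}]
By (a) and (d), $\NN_T<\infty$ a.s. Theorem \ref{t:local} then gives $\tau\ge T$ a.s. Since $T$ is arbitrary, $\tau=\infty$, and (1) follows. Taking logarithms in \eqref{eq:single} gives
\[
\log(1+\NN_T)\lesssim\log\zeta+\log(2+\|U_0\|_{H^1})+\int_0^T\sfa\,\dd t .
\]
The variable $\log\zeta$ has an exponential tail. Hence (2) follows from (b), and (3) from (c).
\end{proof}

\subsection{Proof of Theorem \ref{t:cont}}
Let $U,U'$ be two solutions and $W=U-U'$. The embeddings $H^1\subset L^6$ and $H^{1/2}\subset L^3\cap L^4_\h L^2_3$, together with Assumption \ref{a:local}(5), give
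\begin{multline}\label{eq:lip}
\|\mathcal B(U)-\mathcal B(U')\|_2+\|f(U)-f(U')\|_2+\|g(U)-g(U')\|_{H^1}\\
\lesssim(1+\|U\|_{H^{3/2}}+\|U'\|_{H^{3/2}})\|W\|_{H^{3/2}} .
\end{multline}
Use $\|\cdot\|_{H^{3/2}}^2\lesssim\|\cdot\|_{H^1}\|\cdot\|_{H^2}$, Young's inequality and Lemma \ref{l:coercive}. The drift of $N(W)$ is then at most $aN(W)-c\|W\|_{H^2}^2$, where
\[
a=C\big(1+\|U\|_{H^1}^2\|U\|_{H^2}^2+\|U'\|_{H^1}^2\|U'\|_{H^2}^2\big).
\]
Now let $U'$ run through the solutions with data $U_0^k$. By Proposition \ref{p:apriori}(a) and (d), the variables $\int_0^Ta\,\dd t$ are bounded in probability, uniformly in $k$. Since $N(U_0-U_0^k)\to0$ in probability, Lemma \ref{l:gronwall} proves the theorem.\qed

\section{Basic estimates}\label{s:basic}

Here we prove Proposition \ref{p:apriori}(a)--(c).

\emph{Step 1: The energy inequality.} The convective terms cancel in $L^2$. By \eqref{eq:lin} and \eqref{eq:ehrling},
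\[
|(v,\nh\Psi)|\lesssim\|\nabla v\|_2\|\theta\|_{H^1},\qquad|(v,\gamma q)|\le\|U\|_{H^1}\big(\eps\|v\|_{H^1}+C_\eps\|v\|_2\big).
\]
With \eqref{eq:parab} and \eqref{eq:growth} we get
\begin{align*}
\LL\|v\|_2^2&\le-c\|v\|_{H^1}^2+C\|\theta\|_{H^1}^2+C(\|U\|_2^2+\Xi^2),\\
\LL\|\theta\|_2^2&\le-c\|\theta\|_{H^1}^2+C\|\theta\|_2\|v\|_{H^1}+C(\|U\|_2^2+\Xi^2).
\end{align*}
Put $\sfe=1+\|v\|_2^2+K\|\theta\|_2^2$ and $\sfd=\|v\|_{H^1}^2+K\|\theta\|_{H^1}^2$. For all large $K$, with $c$ independent of $K$,
\begin{equation}\label{eq:energy}
\LL\sfe\le-c\,\sfd+C_K(\sfe+\Xi^2).
\end{equation}
Since $\sfe\ge1$, Lemma \ref{l:gronwall} gives (a). We call the variable it provides $\zeta_0$.

\emph{Step 2: Moments.} The martingale part $\MM$ of $\sfe$ has the integrands $2(v,b_{v,n}+g_{v,n})+2K(\theta,b_{\theta,n}+g_{\theta,n})$. Hence, for some constant $\rho$,
\[
\dd[\MM]\le\sfe\,\big(\rho\,\sfd+C_{K,\rho}(\sfe+\Xi^2)\big)\,\dd t .
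\]
If the noise is tangent, then $\rho$ can be made arbitrarily small by taking $K$ large. Indeed,
\[
\|(v,\phi\cdot\nabla v)\|_{\ell^2}=\tfrac12\|(\dv\phi,|v|^2)\|_{\ell^2}\le\|v\|_2\big(\eps\|v\|_{H^1}+C_\eps\|v\|_2\big),
\]
the same holds for $(\theta,\psi\cdot\nabla\theta)$, and $\|(v,S\theta)\|_{\ell^2}^2\lesssim K^{-1}\sfe\,\sfd$.

We may assume that the right-hand side of \eqref{eq:Emom} is finite. Stop all processes at the first time at which $\NN_t$ reaches a level $j$. Let
\[
\mathcal S_t=\sup_{s\le t}\sfe+c\int_0^t\sfd\,\dd s,\qquad\ell_t=\int_0^t(\sfe+\Xi^2)\,\dd s,\qquad\MM_t^*=\sup_{s\le t}|\MM_s| .
\]
Then $\mathcal S_t\le2(\sfe_0+C_K\ell_t+\MM_t^*)$. The Burkholder--Davis--Gundy and Young inequalities give
\[
\|\MM_t^*\|_{L^p(\Omega)}\le\tfrac14\|\mathcal S_t\|_{L^p(\Omega)}+C_p\,\rho\,\Big\|\int_0^t\sfd\,\dd s\Big\|_{L^p(\Omega)}+C_{p,K,\rho}\|\ell_t\|_{L^p(\Omega)} .
\]
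For $p=1$, the middle term is controlled by taking expectations in \eqref{eq:energy}. For tangent noise and any $p$, it is absorbed by choosing $\rho$ small. In both cases $\|\mathcal S_t\|_{L^p(\Omega)}\lesssim_p\|\sfe_0\|_{L^p(\Omega)}+\|\ell_t\|_{L^p(\Omega)}$. The classical Gronwall lemma and the limit $j\to\infty$ prove (b).

\emph{Step 3: Exponential tail.} Under the hypotheses of (c), the process $\|\theta\|_2^2$ has no martingale part, and its drift is at most $C\|\theta\|_2^2$. So $\|\theta\|_2\le C_{L,T}$. The integrands of $\MM$ reduce to $2(v,S_n\theta)=-2(\dv_\h v,J(\sigma_n\theta))$, whence $\dd[\MM]\le C_{L,T}\,\sfd\,\dd t$. Let
\[
\mathcal I_t=\int_0^te^{-C_Ks}\sfd\,\dd s,\qquad\widehat\MM_t=\int_0^te^{-C_Ks}\,\dd\MM_s .
\]
Then $c\,\mathcal I\le C_{L,T}+\widehat\MM$ by \eqref{eq:energy}, and $[\widehat\MM]\le C_{L,T}\,\mathcal I$. With $\eta=c/C_{L,T}$ it follows that
\[
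\tfrac c2\,\mathcal I\le C_{L,T}+\widehat\MM-\tfrac\eta2[\widehat\MM].
\]
The exponential martingale inequality $\P(\sup(\widehat\MM-\frac\eta2[\widehat\MM])>r)\le e^{-\eta r}$ now gives (c).\qed

\section{The main intermediate estimate}\label{s:main}

\subsection{A weak vertical norm}
For $\mu\ge1$ and functions on $I$ with values in a Hilbert space, set
\[
|g|_1^2=\|g'\|_{L^2(I)}^2+\mu^2\|g\|_{L^2(I)}^2,\qquad|f|_*=\sup\Big\{\int_If\cdot g\,\dd x_3:\ |g|_1\le1\Big\}.
\]
Let $\RR=(\mu^2-\partial_3^2)^{-1}$ with Neumann conditions. Then $|f|_*^2=\int_If\cdot\RR f=|\RR f|_1^2$. From $\|g\|_{L^\infty}^2\le h^{-1}\|g\|_{L^2}^2+2\|g\|_{L^2}\|g'\|_{L^2}$ we get
\begin{equation}\label{eq:sup}
\|g\|_{L^\infty(I)}\le C_h\,\mu^{-1/2}|g|_1 .
\end{equation}

\begin{lemma}\label{l:1d}
The following hold, with implied constants depending on $h$ and $\mu$.
\begin{enumerate}[{\rm(i)}]
\item $|f|_*\lesssim\|f\|_{L^1(I)}$, and $|g'|_*\le\|g\|_{L^2(I)}$ for $g\in H^1_0(I)$.
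\item $|\overline f|+\|Jf\|_{L^2(I)}\lesssim|f|_*$ and $\|Jf\|_{L^\infty(I)}^2\lesssim|f|_*\|f\|_{L^2(I)}$.
\item $|af|_*\lesssim\|a\|_{H^1(I;\ell^2)}|f|_*$ for scalar $f$.
\item Let $a_n:I\to\R^2$ satisfy $\sum_n(a_n\cdot\xi)^2\le\nu|\xi|^2$ and $\|a'\|_{L^2(I)}\le M$. Then, for $\R^2$-valued $f$,
\[
\Big(\sum_n|a_n\cdot f|_*^2\Big)^{1/2}\le\big(\sqrt\nu+C_hM\mu^{-1/2}\big)|f|_* .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:sup} and integration by parts. For (ii), test $f$ with $1$ and with $\int_{x_3}^0g$, where $g\in L^2(I)$. Then use $|Jf|^2\le2\|Jf\|_{L^2}\|f\|_{L^2}$.

For (iii) and (iv), take $g=(g_n)$ with $|g|_1\le1$ and put $k=\sum_na_ng_n$. By duality it suffices to bound $|k|_1$. In (iii), the product rule and \eqref{eq:sup} give $|k|_1\lesssim\|a\|_{H^1}$. In (iv) we have $|k|\le\sqrt\nu|g|$ and $|k'|\le\sqrt\nu|g'|+|a'||g|$. So $|k|_1\le\sqrt\nu+M\|g\|_{L^\infty}$, and \eqref{eq:sup} applies.
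\end{proof}

We fix $\mu$ so large that $\nu_1:=(\sqrt\nu+C_hM\mu^{-1/2})^2<2$. For functions on $\Dom$ let
\[
\|f\|_*^2=\int_{\T^2}|f(x_\h,\cdot)|_*^2\,\dd x_\h=(f,\RR f),
\]
with scalar product $(\cdot,\cdot)_*$. The operator $\RR$ commutes with $\nh$ and with the vertical average. Hence $\p$ is an orthogonal projection for $(\cdot,\cdot)_*$, and $\|\nh^2\varphi\|_*=\|\Delta_\h\varphi\|_*$.

\subsection{Statement of the estimate}
Let $\Phi(U)=|v|^4+\theta^4+\eta|v|^2\theta^2$ with $\eta=(2-\nu)/8$. We use four functionals, each listed next to its dissipation:
\begin{align*}
Y&=\int_\Dom\Phi(U)\,\dd x,&D_Y&=\int_\Dom|U|^2|\nabla U|^2\,\dd x,\\
Z&=\|\partial_3v\|_2^2+Z_\theta(\theta),&D_Z&=\|\nabla\partial_3U\|_2^2,\\
X_\theta&=\|\nh\theta\|_*^2,&D_\theta&=\|\Delta_\h\theta\|_*^2,\\
X_v&=\|\nh v\|_*^2,&D_v&=\|\Delta_\h v\|_*^2 .
\end{align*}
Set
\[
\XX=1+Y+Z+X_\theta+X_v,\qquad\DD=\XX+\|U\|_{H^1}^2+D_Y+D_Z+D_\theta+D_v .
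\]

\begin{lemma}[Main intermediate estimate]\label{l:main}
Under the hypotheses of Proposition \ref{p:apriori}, there is $\zeta_1\ge1$ with $\P(\zeta_1>\lambda)\le1/\lambda$ such that, for all $t<\tau$,
\[
\sup_{s\le t}\XX+\int_0^t\DD\,\dd s\le C\zeta_1(1+\|U_0\|_{H^1}^4)\exp\Big(C\int_0^t\sfa\,\dd s\Big).
\]
\end{lemma}

The proof occupies the rest of this section. A quantity depending on $(t,\omega)$ and $U\in V$ is called \emph{negligible} if, for every $\eps>0$, its modulus is at most $\eps\DD+C_\eps\sfa\XX$. The letter $\sfn$ stands for any nonnegative negligible quantity. By Young's inequality, $(\sfa\XX\DD)^{1/2}$ and $(\sfn\DD)^{1/2}$ are negligible. So are $\|f\|_2^2$ and $\|g\|_{H^1}^2$, by \eqref{eq:growth}. We will prove the triangular system
\begin{align}
\LL Y&\le-cD_Y+\sfn,\label{eq:Y}\\
\LL Z&\le-cD_Z+CD_Y+\sfn,\label{eq:Z}\\
\LL X_\theta&\le-cD_\theta+C(D_Y+D_Z)+\sfn,\label{eq:Xt}\\
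\LL X_v&\le-cD_v+C(D_Y+D_Z+D_\theta)+\sfn .\label{eq:Xv}
\end{align}

\subsection{The nonlocal terms}
Define the following functions on $\T^2$:
\[
\sfm=\|U\|_{L^2(I)},\quad\sfz=\|U\|_{H^1(I)},\quad\sfs=\|\nh U\|_{L^2(I)},\quad\sfs_*=|\nh U|_*,\quad\Gamma=(\sfs_*\sfs+\sfz^2)^{1/2}.
\]
Since $\sfs_*\le\sfs$, we have $\sfs_*+\sfz\le2\Gamma$. By Assumptions \ref{a:local} and \ref{a:global}, the coefficients $\phi_\h,\psi_\h,\sigma,\pi_\h$ are bounded in $L^\infty(\T^2;H^1(I))$. The coefficients $\kappa,\pi^3,\nh\sigma$ are bounded in $L^\infty_\h L^2_3$. Lemma \ref{l:1d}(i)--(iii) therefore gives, at a.e.\ point of $\T^2$,
\begin{equation}\label{eq:point}
\begin{gathered}
\|w\|_{L^\infty(I)}^2\lesssim\sfs_*\sfs,\qquad\|\Psi\|_{L^\infty(I)}+\|S\theta\|_{L^\infty(I)}\lesssim\Gamma,\\
|\phi\cdot\nabla v+S\theta|_*\lesssim\sfs_*+\sfz .
\end{gathered}
\end{equation}
For instance, $S\theta=J(\sigma\nh\theta)+J(\theta\nh\sigma)$. The square of the first summand is bounded by $C|\sigma\nh\theta|_*\|\sigma\nh\theta\|_{L^2(I)}\lesssim\sfs_*\sfs$, and the second summand is bounded by $C\sfm$. The last bound in \eqref{eq:point} and \eqref{eq:CZ} imply
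\begin{equation}\label{eq:q}
\|q\|_r\lesssim_r\|\sfs_*\|_r+\|\sfz\|_r\lesssim\|\Gamma\|_r,\qquad1<r<\infty .
\end{equation}

\begin{lemma}\label{l:key}
One has
\begin{equation}\label{eq:lady}
\|\sfm^2\|_4+\|\sfs_*\|_4+\|\sfz\|_4\lesssim(\XX\DD)^{1/4}.
\end{equation}
Moreover, the following quantities are negligible:
\begin{enumerate}[{\rm(a)}]
\item $\|\sfm\|_8^2\|\Gamma\|_{8/3}^2$, and hence $\||U|\varphi\|_2^2$ for $\varphi=w,\Psi,\overline\Psi,S\theta,q$;
\item $\|\nabla U\|^2_{L^2_\h L^\infty_3}$, $\|\Pi\|_2^2$ and $\|\gamma q\|_2^2$;
\item $\|\partial_ia\,\partial_jU\|_*^2$ for $i,j\in\{1,2\}$ and $a\in\{\phi_\h,\psi_\h,\sigma,\pi_\h\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
|\nh\sfm^2|\le2\int_I|U||\nh U|\,\dd x_3,\qquad|\nh\sfs_*|\le|\nh^2U|_*,\qquad|\nh\sfz|\le\|\nh U\|_{H^1(I)} .
\]
So each of $\sfm^2,\sfs_*,\sfz$ has $L^2(\T^2)$-norm $\lesssim\XX^{1/2}$ and $H^1(\T^2)$-norm $\lesssim\DD^{1/2}$. Ladyzhenskaya's inequality gives \eqref{eq:lady}. In addition, \eqref{eq:ehrling} shows that $\|\sfs_*\|_r^2+\|\sfz\|_r^2$ is negligible for every $r<\infty$.

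(a) By H\"older's inequality and \eqref{eq:lady},
\[
\|\sfm\|_8^2\|\Gamma\|_{8/3}^2=\|\sfm^2\|_4\|\Gamma^2\|_{4/3}\le\|\sfm^2\|_4\big(\|\sfs_*\|_4\|\sfs\|_2+\|\sfz\|_4\|\sfz\|_2\big)\lesssim\|U\|_{H^1}(\XX\DD)^{1/2}.
\]
This is negligible. For the second claim, use $\||U|\varphi\|_2\le\|\sfm\|_8\|\varphi\|_{L^{8/3}_\h L^\infty_3}$ together with \eqref{eq:point} and \eqref{eq:q}.

(b) The first quantity is negligible by \eqref{eq:ehrling}. The others follow from
\[
\|\Pi\|_2\lesssim\|\theta\|_{H^1}+\|\nabla\theta\|_{L^2_\h L^\infty_3},\qquad\|\gamma q\|_2\lesssim\|q\|_6\lesssim\|\sfs_*\|_6+\|\sfz\|_6 .
\]

(c) Split $a=\overline a+(a-\overline a)$. Since $\nh\overline a\in L^{2+\delta}(\T^2)$, we have $\|\partial_i\overline a\,\partial_jU\|_*\lesssim\|\sfs_*\|_r$ for some $r<\infty$. By Lemma \ref{l:1d}(i) and Assumption \ref{a:global}, $\|\partial_i(a-\overline a)\,\partial_jU\|_*\lesssim\|\sfs\|_2\le\|U\|_{H^1}$.
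\end{proof}

\subsection{Estimate for $Y$}\label{ss:Y}
Write the noise as $T_nU+r_n$, where
\[
T_nU=(\phi_n\cdot\nabla v,\ \psi_n\cdot\nabla\theta),\qquad r_n=(S_n\theta-q_n,\,0)+g_n .
\]
Since $\int_\Dom u\cdot\nabla\Phi(U)\,\dd x=0$ and $\p\nh\Psi=\nh(\Psi-\overline\Psi)$, we have $\LL Y=I_0+\dots+I_6$ with
\begin{align*}
I_0&=\int_\Dom\Big[-\sum_{i=1}^3\Phi''(\partial_iU,\partial_iU)+\frac12\sum_n\Phi''(T_nU,T_nU)\Big],&I_1&=\int_\Dom\sum_n\Phi''\big(T_nU+\tfrac12r_n,\,r_n\big),\\
I_2&=-\alpha\int_{\{x_3=0\}}\theta\,\partial_\theta\Phi,&I_3&=\int_\Dom\partial_v\Phi\cdot\q[u\cdot\nabla v],\\
I_4&=\int_\Dom\partial_v\Phi\cdot\nh(\Psi-\overline\Psi),&I_5&=\int_\Dom\partial_v\Phi\cdot\p[\gamma q],
\end{align*}
and $I_6=\int_\Dom\Phi'\cdot f$. Note that $|\Phi'|\lesssim|U|^3$ and $|\Phi''|\lesssim|U|^2$.

\emph{The term $I_0$.} The diagonal blocks of $\Phi''$ satisfy $\partial_v^2\Phi\ge(4|v|^2+2\eta\theta^2){\rm Id}$ and $\partial_\theta^2\Phi=12\theta^2+2\eta|v|^2$. Applying \eqref{eq:parab} in an eigenbasis of each block, we see that they contribute to the integrand at most
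\[
-(1-\tfrac\nu2)\big[(4|v|^2+2\eta\theta^2)|\nabla v|^2+(12\theta^2+2\eta|v|^2)|\nabla\theta|^2\big].
\]
The mixed block $4\eta\theta v$ contributes at most
\[
16\eta|v||\theta||\nabla v||\nabla\theta|\le8\eta\big(|v|^2|\nabla v|^2+\theta^2|\nabla\theta|^2\big).
\]
Since $8\eta=2-\nu$, we get $I_0\le-(2-\nu)\eta D_Y$. We now show that all other terms are negligible.

\emph{The terms $I_1$ and $I_4$.} By Lemma \ref{l:key}(a) and the bound $\||U|g\|_2^2\le\|U\|_4^2\|g\|_4^2\lesssim\sfa\XX$, the quantity $\||U|r\|_2^2$ is negligible. Hence so is
\[
|I_1|\lesssim D_Y^{1/2}\||U|r\|_2+\||U|r\|_2^2 .
\]
Integration by parts gives $|I_4|\lesssim D_Y^{1/2}\||U|(\Psi-\overline\Psi)\|_2$, which is negligible by Lemma \ref{l:key}(a).

\emph{The terms $I_2$ and $I_6$.} The function $|U|^2$ has $L^2$-norm $\lesssim\XX^{1/2}$ and $H^1$-norm $\lesssim\DD^{1/2}$. The trace and interpolation inequalities give
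\[
|I_2|\lesssim(\XX\DD)^{1/2},\qquad|I_6|\lesssim\|f\|_2\||U|^2\|_3^{3/2}\lesssim\sfa^{1/2}(\XX\DD)^{3/8}\le(\sfa\XX\DD)^{1/2}.
\]

\emph{The term $I_3$.} Here we argue as in \cite{CLT16,Ka26}. Since $\overline{u\cdot\nabla v}=\dv_\h\overline{v\otimes v}$, \eqref{eq:CZ} gives $\|\q[u\cdot\nabla v]\|_{4/3}\lesssim\|U\|_4\|\nabla U\|_2$. The embedding $W^{1,4/3}(\T^2)\subset L^4(\T^2)$ gives
\[
\big\|\overline{|U|^3}\big\|_4\lesssim\|U\|_4\big(\|U\|_4^2+D_Y^{1/2}\big).
\]
Thus $|I_3|\lesssim\|\nabla U\|_2(\XX\DD)^{1/2}$.

\emph{The term $I_5$.} We use H\"older's inequality twice, and \eqref{eq:CZ} with $\frac{17}{24}=\frac13+\frac38$:
\begin{align*}
\int_\Dom|U|^3|\gamma q|&\le\||U|q\|_2\,\|\gamma\|_3\,\||U|^2\|_6,\\
\int_\Dom|U|^3|\q[\gamma q]|&\le\|\q[\gamma q]\|_{24/17}\,\|\sfm\|_8\,\||U|^2\|_{L^6_\h L^2_3}\lesssim\|\gamma\|_3\,\|q\|_{8/3}\,\|\sfm\|_8\,\||U|^2\|_6 .
\end{align*}
By \eqref{eq:q}, both are $\lesssim\|\sfm\|_8\|\Gamma\|_{8/3}\DD^{1/2}$, which is negligible. This proves \eqref{eq:Y}.

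\subsection{Estimate for $Z$}
Since $\p\,\partial_3^2v=\partial_3^2v$, the projection disappears from the drift:
\begin{align*}
\LL Z={}&-2(\partial_3^2U,\ \Delta U-u\cdot\nabla U+f)-2(\partial_3^2v,\ \nh\Psi+\gamma q)+2k_0(\theta,\ \Delta\theta+f_\theta)\\
&+\|\partial_3(b_v+g_v)\|_2^2+\sum_nZ_\theta(b_{\theta,n}+g_{\theta,n}).
\end{align*}
By \eqref{eq:mixed} and Lemma \ref{l:key}(b), $-2(\partial_3^2U,\Delta U)\le-2D_Z+\sfn$. The terms containing $f$, $\gamma q$ or $k_0$ are negligible. So is $(\partial_3^2v,\nh\Psi)=(\dv_\h\partial_3v,\Pi)$, where we used that $\partial_3v=0$ on $\partial\Dom$.

For the convection we follow \cite{HK16}. Since $w=0$ on $\partial\Dom$ and $\partial_3w=-\dv_\h v$,
\[
(\partial_3^2U,w\partial_3U)=\frac12\int_\Dom(\dv_\h v)|\partial_3U|^2=-\big(\partial_3U,(v\cdot\nh)\partial_3U\big).
\]
Therefore $|(\partial_3^2U,u\cdot\nabla U)|\lesssim(D_YD_Z)^{1/2}$.

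For the noise we have
\[
\partial_3b_v=\phi\cdot\nabla\partial_3v+\partial_3\phi_\h\cdot\nh v+\partial_3\phi^3\,\partial_3v+\partial_3S\theta .
\]
The last three terms have negligible squared $L^2$-norms. For the second, use $\partial_3\phi_\h\in L^\infty_\h L^2_3$ and Lemma \ref{l:key}(b). For the third, use $\partial_3\phi^3\in L^{3+\delta}$ and \eqref{eq:ehrling}. For the fourth, use \eqref{eq:lin}. The same applies to $\partial_3b_\theta$, and $Z_\theta(\varphi)\le(1+\eps)\|\partial_3\varphi\|_2^2+C_\eps\|\varphi\|_2^2$. By \eqref{eq:parab}, the noise contributes at most $\nu D_Z+\sfn$. Hence
\[
\LL Z\le-(2-\nu)D_Z+C(D_YD_Z)^{1/2}+\sfn,
\]
and \eqref{eq:Z} follows.

\subsection{Estimates for $X_v$ and $X_\theta$}\label{ss:X}
Let $\mathcal A$ stand for any quantity with $\mathcal A^2\le C(D_Y+D_Z+D_\theta)+\sfn$. Since $\p$ is orthogonal for $(\cdot,\cdot)_*$,
\[
\LL X_v\le-2D_v+2D_v^{1/2}\big\|\partial_3^2v-u\cdot\nabla v+\nh\Psi+\gamma q+f_v\big\|_*+\big\|\nh(\phi\cdot\nabla v+S\theta+g_v)\big\|_*^2 .
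\]

\emph{The drift.} Clearly $\|\partial_3^2v\|_*+\|\gamma q\|_*+\|f_v\|_*\le\mathcal A$. Write $u\cdot\nabla U=\dv_\h(v\otimes U)+\partial_3(wU)$. Since $wU$ vanishes on $\partial\Dom$, Lemmas \ref{l:1d}(i) and \ref{l:key}(a) give
\begin{equation}\label{eq:conv}
\|u\cdot\nabla U\|_*^2\lesssim D_Y+\|wU\|_2^2\le D_Y+\sfn .
\end{equation}
By Lemma \ref{l:1d}(ii), $\|\nh\Psi\|_*\le\|J\nh\Pi\|_2\lesssim\|\nh\Pi\|_*$, and likewise $\|\nh S\theta\|_*\lesssim\|\nh^2(\sigma\theta)\|_*$. Lemmas \ref{l:1d}(iii) and \ref{l:key}(c) give
\[
\|\nh(\pi_\h\cdot\nh\theta)\|_*^2+\|\nh(\sigma\nh\theta)\|_*^2\lesssim D_\theta+\sfn .
\]
By \eqref{eq:prod} and Lemma \ref{l:1d}(i), the remaining parts satisfy
\[
\|\nh(\kappa\theta)\|_*+\|\nh(\theta\nh\sigma)\|_*+\|\nh(\pi^3\partial_3\theta)\|_*\lesssim\|U\|_{H^1}+D_Z^{1/2}.
\]
Thus $\|\nh\Psi\|_*+\|\nh S\theta\|_*\le\mathcal A$.

\emph{The noise.} For $i=1,2$ write
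\begin{equation}\label{eq:noiseX}
\partial_i(\phi\cdot\nabla v+S\theta)=\phi_\h\cdot\nh\partial_iv+\varrho_i,\qquad\varrho_i=\partial_i\phi_\h\cdot\nh v+\partial_i(\phi^3\partial_3v)+\partial_iS\theta .
\end{equation}
Lemma \ref{l:key}(c), \eqref{eq:prod} and the bound just proved give $\|\varrho_i\|_*\le\mathcal A$. Also $\|\nh g_v\|_*\le\mathcal A$. By Lemma \ref{l:1d}(iv), applied for a.e.\ $x_\h$,
\[
\sum_{i=1}^2\|\phi_\h\cdot\nh\partial_iv\|_*^2\le\nu_1D_v .
\]
Altogether,
\[
\LL X_v\le-(2-\nu_1)D_v+C\mathcal AD_v^{1/2}+C\mathcal A^2,
\]
and \eqref{eq:Xv} follows because $\nu_1<2$.

The proof of \eqref{eq:Xt} is the same, with $\psi$ in place of $\phi$. The terms $\Psi$, $S\theta$ and $\gamma q$ are absent, so $D_\theta$ does not occur in $\mathcal A$.

\subsection{Proof of Lemma \ref{l:main}}
Let $\XX'=1+X_v+k_1X_\theta+k_2Z+k_3Y$, which is equivalent to $\XX$. Choose $k_1$, then $k_2$, then $k_3$ large. By \eqref{eq:Y}--\eqref{eq:Xv},
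\[
\LL\XX'\le-c(D_v+D_\theta+D_Z+D_Y)+\sfn .
\]
Since $\XX+\|U\|_{H^1}^2\le2\sfa\XX$, a small choice of $\eps$ in the definition of $\sfn$ gives $\LL\XX'\le-c\DD+C\sfa\XX'$. Finally, $\XX'(U_0)\lesssim1+\|U_0\|_{H^1}^4$, and Lemma \ref{l:gronwall} applies.\qed

\section{Proof of Proposition \ref{p:apriori}}\label{s:final}

Only (d) remains. By \eqref{eq:point}, \eqref{eq:lady} and Ladyzhenskaya's inequality for $\sfs$,
\begin{align*}
\|w\partial_3U\|_2^2\lesssim\int_{\T^2}\sfs_*\,\sfs\,\sfz^2\le\|\sfs_*\|_4\|\sfz\|_4^2\|\sfs\|_4&\lesssim(\XX\DD)^{3/4}\|U\|_{H^1}^{1/2}\|U\|_{H^2}^{1/2}\\
&\le\eps\|U\|_{H^2}^2+C_\eps\XX\DD\,\|U\|_{H^1}^{2/3}.
\end{align*}
The power of $\|U\|_{H^1}$ is less than two, and this is what avoids a second exponential. Since also $\|v\cdot\nh U\|_2^2\le D_Y$, Lemma \ref{l:coercive} and \eqref{eq:growth} give
\[
\LL N\le-c\|U\|_{H^2}^2+C(N+\Xi^2)+C\XX\DD\,(1+N^{1/3}).
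\]
Put $\Lambda_t=1+\int_0^t\XX\DD\,\dd s$ and $\widehat N=N+\Lambda^{3/2}$. Then $\widehat N^{2/3}\ge\Lambda\ge1$, so $1+N^{1/3}\le2\widehat N^{1/3}\le2\widehat N/\Lambda$. The drift of $\widehat N$ is therefore at most
\[
-c\|U\|_{H^2}^2+C\big(1+\Xi^2+\Lambda'/\Lambda\big)\widehat N .
\]
Lemma \ref{l:gronwall} provides $\zeta_2$ such that, for all $t<\tau$,
\[
\NN_t\le C\zeta_2(1+\|U_0\|_{H^1}^2)\,\Lambda_t^C\exp\Big(C\int_0^t(1+\Xi^2)\,\dd s\Big).
\]
Now $\Lambda_t\le1+(\sup_{s\le t}\XX)\int_0^t\DD\,\dd s$, and Lemma \ref{l:main} bounds both factors. This proves \eqref{eq:single} with $\zeta=\max(\zeta_0,\zeta_1,\zeta_2)$.\qed

\section{Stratonovich formulation}\label{s:strat}

We now replace the noise in \eqref{eq:SEE} by $\sum_nB_nU\circ\dd\beta^n_t$. By this we mean the It\^o equation with the additional drift $\frac12\sum_nB_nB_nU$.

\begin{assumption}\label{a:strat}
The coefficients $\phi,\psi,\sigma$ are independent of $t$ and have norm at most $M$ in $W^{1,\infty}(\Dom;\ell^2)$. The noise is tangent. Assumption \ref{a:local}{\rm(2)--(5)} holds, together with the measurability required there, and $\pi=0$, $\gamma=0$, $G=0$.
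\end{assumption}

\begin{theorem}[Stratonovich noise]\label{t:strat}
Under Assumption \ref{a:strat}, all conclusions of Theorems \ref{t:global} and \ref{t:cont} hold for the Stratonovich equation.
\end{theorem}

Compared with \cite[Theorem 8.2]{AHHS25}, the coefficients may depend on $x_3$. In return we ask for Lipschitz rather than $H^{1,3+\delta}$ regularity, and for tangency of $\psi$.

\begin{proof}
The additional drift equals $(\p\nh J(\pi\cdot\nabla\theta),0)+\mathcal CU$, where
\[
\pi=\frac12\sum_n\sigma_n\psi_n,\qquad\mathcal CU=\frac12\sum_n\big(\p[\phi_n\cdot\nabla b_{v,n}],\ \psi_n\cdot\nabla b_{\theta,n}\big).
\]
This $\pi$ is Lipschitz. So we are in the situation of the previous sections, except that \eqref{eq:parab} may fail and the drift contains $\mathcal CU$. Condition \eqref{eq:parab} was used only to absorb It\^o corrections into the dissipation. It thus suffices to bound, for each of our functionals,
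\[
\KK\mathcal F=\mathcal F'(U)\,\mathcal CU+\frac12\sum_n\mathcal F''(U)(B_nU,B_nU).
\]
Sums over $n$ are left implicit below.

\emph{Step 1: Two identities.} Let $a$ be a Lipschitz vector field tangent to $\partial\Dom$. For $k,l\in H^1$,
\begin{equation}\label{eq:I1}
(k,a\cdot\nabla l)=-(a\cdot\nabla k,l)-(k\dv a,l).
\end{equation}
For $k\in H^2$, $l\in H^1$ and each fixed $i$,
\begin{equation}\label{eq:I2}
(\partial_i^2k,a\cdot\nabla l)=(a\cdot\nabla\partial_ik,\partial_il)+O\big(\|\nabla a\|_\infty\|\nabla\partial_ik\|_2\|l\|_2\big)-\delta_{i3}\Big[\int_{\T^2}l\,a_\h\cdot\nh\partial_3k\Big]_{x_3=-h}^{x_3=0}.
\end{equation}
To see this for smooth functions, note that the difference of the two integrands is
\[
\sum_ja^j\big[\partial_j(l\,\partial_i^2k)-\partial_i(l\,\partial_j\partial_ik)\big],
\]
and integrate by parts. The general case follows by density. We use $i=3$ only for $k=v$, where the boundary term vanishes, and for $k=\theta$, $a=\psi$, $l=b_\theta$. In the latter case the boundary term is $O(\|\nabla\theta(\cdot,0)\|_2^2)$, by \eqref{eq:BC}.

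\emph{Step 2: The energy, $N$ and $Z$.} Since $\p$ is orthogonal, $\|b_v\|_2^2=(\phi\cdot\nabla v+S\theta,b_v)$, and similarly for $\|\nabla b_v\|_2^2$ and $\|\partial_3b_v\|_2^2$. By \eqref{eq:I1},
\[
\KK\|v\|_2^2=(S\theta-v\dv\phi,\ b_v),\qquad\KK\|\theta\|_2^2=-(\theta\dv\psi,\ b_\theta).
\]
So Section \ref{s:basic} remains valid. In $\KK N_v$, $\KK N_\theta$ and $\KK Z$, the terms of highest order cancel by \eqref{eq:I2}. Using \eqref{eq:lin}, we are left with
\begin{align*}
\KK N_v&\lesssim(\|U\|_{H^1}+\|\theta\|_{H^2})\|U\|_{H^2},\\
\KK N_\theta&\lesssim\|\theta\|_{H^1}\|\theta\|_{H^2}+\|\nabla\theta(\cdot,0)\|_2^2,\\
\KK Z&\lesssim\|U\|_{H^1}\DD^{1/2}+\|\nabla\theta(\cdot,0)\|_2^2 .
\end{align*}
In view of \eqref{eq:ehrling}, this gives \eqref{eq:Z}. It also gives Lemma \ref{l:coercive} for $g=0$, with $A+\mathcal C$ in place of $A$.

\emph{Step 3: The functional $Y$.} Let $r=b_v-\phi\cdot\nabla v=S\theta-q$. First omit $\p$ from $\mathcal C$. By \eqref{eq:I1}, the diagonal blocks of $\Phi''$ cancel in $\KK Y$, up to $\frac12\int\partial_v^2\Phi(r,b_v)$. What remains is therefore at most
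\[
C\int_\Dom\Big[|U|^2(|r|+|U|)(|\nabla U|+|r|)+\eta|v||\theta||\nabla v||\nabla\theta|\Big].
\]
The first part is negligible. The second is absorbed by $-\sum_i\int\Phi''(\partial_iU,\partial_iU)$ if $\eta$ is now chosen small in terms of $M$.

The omitted term involves
\[
\q[\phi\cdot\nabla b_v]=\nh\chi-\q[b_v\dv\phi],\qquad\chi=\Delta_\h^{-1}\dv_\h\dv_\h\overline{\phi_\h\otimes b_v}.
\]
By \eqref{eq:point},
\[
\big|\overline{\phi_\h\otimes b_v}\big|\lesssim|b_v|_*\lesssim\sfs_*+\sfz+|q| .
\]
So $\|\chi\|_{8/3}\lesssim\|\Gamma\|_{8/3}$ by \eqref{eq:q}, and $\nh\chi$ is handled like $I_4$. Since $\|\q[b_v\dv\phi]\|_2\lesssim\|U\|_{H^1}$, the other part is handled like $I_6$. This gives \eqref{eq:Y}.

\emph{Step 4: The functionals $X_v$ and $X_\theta$.} With $\varrho_i$ from \eqref{eq:noiseX},
\[
\KK X_v=-(\Delta_\h v,\ \phi_\h\cdot\nh b_v+\phi^3\partial_3b_v)_*+\sum_{i=1}^2(\phi_\h\cdot\nh\partial_iv+\varrho_i,\ \partial_ib_v)_* .
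\]
We have $\|\partial_3b_v\|_2\le\mathcal A$. By Lemma \ref{l:1d}(iv), $\|\nh b_v\|_*\le C_0D_v^{1/2}+\mathcal A$, where $C_0$ is independent of $\mu$. Apply \eqref{eq:I2} with $k=\RR v$, $a=(\phi_\h,0)$ and $i=1,2$. Up to terms bounded by $C_\mu\mathcal A(D_v^{1/2}+\mathcal A)$, the quantity $\KK X_v$ then equals
\[
\sum_{i,j=1}^2\Big[(\phi^j\partial_j\partial_iv,\ \partial_ib_v)_*-(\phi^j\RR\partial_j\partial_iv,\ \partial_ib_v)\Big].
\]
For functions $a,k,l$ on $I$, the definition of $\RR$ and \eqref{eq:sup} give
\[
\Big|\int_I\big(ak\,\RR l-a\,(\RR k)\,l\big)\Big|=\Big|\int_Ia'\big((\RR k)'\,\RR l-\RR k\,(\RR l)'\big)\Big|\le2C_h\mu^{-1/2}\|a'\|_{L^2(I)}|k|_*|l|_* .
\]
This also holds when $a$ and $l$ are $\ell^2$-valued. Hence
\[
\KK X_v\le C_1\mu^{-1/2}D_v+C_\mu\mathcal A(D_v^{1/2}+\mathcal A),
\]
with $C_1$ independent of $\mu$. We now fix $\mu$ so that $C_1\mu^{-1/2}\le1$, and \eqref{eq:Xv} follows. The same argument gives \eqref{eq:Xt}.

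\emph{Step 5: Conclusion.} It remains to replace Theorem \ref{t:local}. We use \cite[Theorem 3.3]{AV24}, which concerns equations in a triple $V\subset H\subset V^*$ of Hilbert spaces. It provides a unique maximal solution with the blow-up criterion of Theorem \ref{t:local} under two conditions.
\begin{itemize}
\item The linear drift $V\to V^*$ and the linear noise $V\to\ell^2(H)$ are bounded, and they satisfy the inequality of Lemma \ref{l:coercive} for $f=g=0$, with $N$ the squared norm of $H$.
\item The nonlinearity has its value at $0$ in $L^2_{\rm loc}([0,\infty);V^*)$, and it satisfies \eqref{eq:lip} with $V^*$ in place of $L^2$ and $[V^*,V]_{3/4}$ in place of $H^{3/2}$.
\end{itemize}
We equip $H$ with the norm $N^{1/2}$, so that $V^*=\p L^2\times L^2$ and $[V^*,V]_{3/4}\subset H^{3/2}$. Both conditions then hold, by Step 2 and \eqref{eq:lip}. The rest of Sections \ref{s:proofs}--\ref{s:final} applies without change.
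\end{proof}

\end{document}
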